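\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{que}[dfn]{Question}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}

\title{Large gaps between Goldbach primes and between prime pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The primes $p$ with $N-p$ prime are expected to have mean spacing $(\ln N)^2/\Sg(N)$, and an upper bound sieve produces a gap of this order. We prove unconditionally that much longer gaps occur for almost every even $N$.

For fixed $\lambda$, all but $\exp(O((\ln\ln X)^3))$ even $N\le X$ have a gap of $\lambda$ times the mean spacing. All but $O(\exp((\ln X)^{\varepsilon}))$ of them have a gap $\gg_\varepsilon \ln\ln N$ times the mean spacing. We obtain the same bounds for prime pairs $(p,p+h)$ and for longer prime tuples, outside an equally small set of shifts $h$.
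\end{abstract}

\maketitle

\section{Introduction}

Westzynthius \cite{We} proved that the largest gap between primes up to $X$ exceeds any fixed multiple of the mean gap $\ln X$. His bound was improved by Erd\H{o}s \cite{Er35}, Rankin \cite{Ra} and, after further work, by Ford, Green, Konyagin, Maynard and Tao \cite{FGKMT}. A recent improvement by OpenAI \cite{OA} rests on a new sieve weight. For a given finite set $S$ of integers, this weight concentrates on those $x$ for which every element of $x+S$ is composite.

Much less is known for sets defined by two primality conditions. Ford, Konyagin, Maynard, Pomerance and Tao \cite{FKMPT} found unusually long gaps in general one-dimensional sieved sets. They pointed out \cite[Remark 7]{FKMPT} that for twin primes their method does not even reach the bound $\gg(\ln X)^2$, which follows from an upper bound sieve and the pigeonhole principle. The same trivial bound holds for any other shift, and for the Goldbach primes
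\[ \mathcal{G}(N)=\{p<N : p \text{ and } N-p \text{ are prime}\}. \]
Small gaps in $\mathcal{G}(N)$ have been studied by Akeno \cite{Ak} and in the earlier work cited there. Here we treat large gaps.

If a set $\mathcal{H}$ of $\kappa$ integers occupies $\nu_p(\mathcal{H})$ classes modulo $p$, put
\[ \Sg(\mathcal{H})=\prod_p\left(1-\frac{\nu_p(\mathcal{H})}{p}\right)\left(1-\frac1p\right)^{-\kappa},\qquad \Sg(N)=\Sg(\{0,N\}). \]
The set $\mathcal{H}$ is \emph{admissible} if $\Sg(\mathcal{H})\ne0$, and in that case $\Sg(\mathcal{H})\gg_\kappa1$.

\begin{dfn}
For even $N$, let $g(N)$ be the greatest length of an open subinterval of $[N/8,N/2]$ that does not meet $\mathcal{G}(N)$. The normalized largest gap is
\[ \Gamma(N)=\frac{\Sg(N)\,g(N)}{(\ln N)^2}. \]
\end{dfn}

For almost all even $N$ the circle method gives a Goldbach prime below $N/8$, and hence one above $7N/8$. The interval in the definition then lies between two consecutive Goldbach primes.

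The sieve bound $|\mathcal{G}(N)|\ll\Sg(N)N/(\ln N)^2$ gives $\Gamma(N)\gg1$. We know of no earlier improvement on this order of magnitude, even for a positive proportion of $N$. Our first result is the analogue of Westzynthius' theorem.

\begin{thm}\label{goldbach}
There is an absolute constant $C$ such that, for all large $X$ and all $\lambda\ge1$,
\[ \#\{N\le X \text{ even}:\Gamma(N)<\lambda\}\le\exp\left(e^{C\lambda}(\ln\ln X)^3\right). \]
In particular, for every $\varepsilon>0$ there is $c>0$ such that
\[ g(N)\ge c\,\frac{(\ln N)^2\ln\ln N}{\Sg(N)} \]
for all but $O(\exp((\ln X)^\varepsilon))$ even $N\le X$.
\end{thm}

The same argument applies to prime tuples in which one shift is allowed to vary.

\begin{thm}\label{tuples}
Let $\mathcal{H}$ be an admissible set of $\kappa\ge1$ integers. There is $C=C(\mathcal{H})$ such that the following holds for all large $X$ and all $\lambda\ge1$.

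Consider the integers $h\in[0,X]\setminus\mathcal{H}$ for which $\mathcal{H}\cup\{h\}$ is admissible. For all but at most $\exp(e^{C\lambda}(\ln\ln X)^3)$ of them, $[X/8,X/4]$ contains an open interval of length
\[ \lambda\,\frac{(\ln X)^{\kappa+1}}{\Sg(\mathcal{H}\cup\{h\})} \]
with no integer $a$ such that $a+h'$ is prime for every $h'\in\mathcal{H}\cup\{h\}$.
\end{thm}

Thus, for fixed $\lambda$ and almost every even $h\le\exp((\ln\ln X)^4)$, the pairs $(p,p+h)$ up to $X$ have a gap of $\lambda$ times their expected mean spacing.

One may also measure a gap by the number of primes it contains. Erd\H{o}s \cite{Er49} showed that for each $c_2$ there are $c_1\ln X$ consecutive primes up to $X$ with all differences exceeding $c_2$, provided that $c_1$ is small. He asked whether $c_1$ may be arbitrarily large \cite{Bl}. We prove the corresponding statement for a single excluded difference, for almost every choice of that difference.

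\begin{thm}\label{runs}
There is an absolute constant $C$ such that the following holds for all large $X$ and all $\lambda\ge1$. For all but at most $\exp(e^{C\lambda}(\ln\ln X)^3)$ even $h\in[2,X]$, there is a run of at least $\lambda(\ln X)/\Sg(h)$ consecutive primes $p\le X$ with every $p+h$ composite.
\end{thm}

We sieve only one of the two variables. Let $S(m)$ record the positions of the primes in a window $(m,m+H]$. We apply the weight of \cite{OA} to the integers $m+s-N$ with $s\in S(m)$. This is a one-dimensional problem, but the weight now depends on $m$ through the primes, and we cannot evaluate its sum over $m$ for a given $N$.

Averaging over all $N\in(X/2,X]$ is a known way to decouple the residues of $m$ and $N-m$ under sieve weights; see \cite[Section 2]{Ak}. We need to average over the exceptional set itself, which is arbitrary and very sparse, and to allow arbitrary sets $S(m)$. This is possible because the weight is a polynomial of low degree in the indicator function of $S(m)$. It has so few monomials that each can be estimated separately. We must also discard the pairs $(m,N)$ for which too many positions survive the small primes. We do this with a Chebyshev polynomial, as in approximate inclusion-exclusion \cite{LN}, so that the degree stays low.

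\subsection{Remark on a fixed shift}

Our theorems say nothing about any prescribed $N$ or $h$. In particular, they do not improve the bound $\gg(\ln X)^2$ for twin primes, and they do not answer the question of Erd\H{o}s in its original form. The average over shifts is essential to the proof.

\subsection{Organization}

Section \ref{DS} proves a mean square estimate for divisor sums averaged over an arbitrary sparse set of shifts. Section \ref{ML} constructs the weight and the cutoff. The weight, including the choice of coefficients proportional to $1/\ln d$, follows \cite{OA}; we prove everything we need about it. Section \ref{LG} combines these results and proves Theorems \ref{goldbach}, \ref{tuples} and \ref{runs}.

\subsection{Notation}

\begin{itemize}
\item $p$ is always a prime, $\varphi$ is Euler's function, and $\omega(d)$ counts the distinct prime factors of $d$.
\item $\E_{x\in\mathcal{B}}$ is the average over a finite set $\mathcal{B}$, and $\langle f\rangle$ is the mean of a periodic function $f$ over a period.
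\item $X$ is large, $L=\ln X$ and $\ell=\ln L$.
\item Implied constants may depend on $\mathcal{H}$ and on the constant $A$ below. They are absolute in Section \ref{ML}.
\end{itemize}

\section{Distribution over a sparse set of shifts}\label{DS}

Let $u$ be an integer with $u_0\le u\le L^{1/100}$, where $u_0$ is a large absolute constant. Put
\begin{equation}\label{par}
r=u^2,\quad M=u^6\ell^3,\quad z=e^M,\quad K=\lceil 2r\sqrt{M}\ln M\rceil,\quad D=X^{1/100}.
\end{equation}
Since $K\ell/M\ll(\ln u+\ln\ell)/(u\sqrt{\ell})$, we have, uniformly in $u$,
\begin{equation}\label{sizes}
M\le L^{1/10},\qquad 2r+1\le r^2\le K,\qquad K\ell=o(M).
\end{equation}
In particular $L^{O(K)}=z^{o(1)}$. Fix $A\ge1$, let $H\le L^A$ be a positive integer, and put
\[ [H]=\{1,\dots,H\},\qquad I=(X/8,X/5]\cap\mathbb{Z}. \]

Let $\sigma(x)$ be $1$ if $x$ has no prime factor $\le z$, and $0$ otherwise. Let $\mathcal{D}$ be the set of squarefree positive integers with all prime factors greater than $z$, including $1$. For $d\in\mathcal{D}$ define
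\[ \chi_d=\prod_{p\mid d}\chi_p,\qquad \chi_p(x)=\begin{cases}-1& p\mid x,\\ 1/(p-1)& p\nmid x.\end{cases} \]
These are normalized Ramanujan sums. They satisfy $|\chi_d|\le1$ and $\langle\chi_p\rangle=0$. For a finite set $T$ of integers and $\be=(e_s)\in\mathcal{D}^T$, write
\[ \Pi\be=\prod_{s\in T}e_s,\qquad \omega(\be)=\sum_{s\in T}\omega(e_s), \]
\[ \chi_{\be}(x)=\prod_{s\in T}\chi_{e_s}(x+s),\qquad \sigma_T(x)=\prod_{s\in T}\sigma(x+s). \]

\begin{thm}\label{sparse}
Let $T\subseteq T'\subseteq[H]$ with $1\le|T|\le2r+1$ and $|T'|\le3K$. Let
\[ \Psi(x)=\sigma_{T'}(x)\sum_{\substack{\be\in\mathcal{D}^T\\ 1<\Pi\be\le D^4}}c(\be)\chi_{\be}(x), \]
where the $c(\be)$ are real and $|c(\be)|\le3^{\omega(\be)}$. For every set $\mathcal{N}$ of at least $z$ integers in $[-X,X]$,
\[ \E_{m\in I}\left|\E_{N\in\mathcal{N}}\Psi(m-N)\right|^2\le L^{O(r^2)}z^{-1}. \]
\end{thm}

No assumption is made on the distribution of $\mathcal{N}$ in residue classes.

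\subsection{Preliminaries}

The first lemma is Brun's pure sieve in an arithmetic progression.

\begin{lem}\label{brun}
For each $p\le z$, mark $v_p\le6K$ residue classes modulo $p$. Let $\Sigma$ be the indicator function of the integers that lie in no marked class, and let $V=\prod_{p\le z}(1-v_p/p)$. If $q$ has no prime factor $\le z$, then for every $b$,
\[ \sum_{\substack{m\in I\\ m\equiv b\bmod q}}\Sigma(m)=\frac{|I|}{q}\left(V+O(z^{-1})\right)+O(D). \]
\end{lem}

\begin{proof}
Let $n(m)$ be the number of primes $p\le z$ for which $m$ lies in a marked class, and let $w=\lceil M\rceil$. The Bonferroni inequalities give
\[ \left|\Sigma(m)-\sum_{j<w}(-1)^j\binom{n(m)}{j}\right|\le\binom{n(m)}{w}. \]
Let $E_j$ be the $j$-th elementary symmetric function of the numbers $v_p/p$. By the Chinese remainder theorem,
\[ \sum_{\substack{m\in I\\ m\equiv b\bmod q}}\binom{n(m)}{j}=\frac{|I|}{q}E_j+O((6Kz)^j). \]
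The errors with $j\le w$ total $O(z^{2w})=O(e^{4M^2})=O(D)$.

The Bonferroni inequalities also give $|V-\sum_{j<w}(-1)^jE_j|\le E_w$. Finally $\sum_{p\le z}1/p\le\ell$, so \eqref{sizes} yields
\[ E_w\le\frac{(6K\ell)^w}{w!}\le\left(\frac{6eK\ell}{w}\right)^w\le e^{-w}\le z^{-1}.\qedhere \]
\end{proof}

\begin{lem}\label{local}
Let $p>z$ and $j\ge1$. Suppose that no class modulo $p$ contains more than $c$ of the integers $b_1,\dots,b_j$, where $c\in\{1,2\}$. Then
\[ \left\langle\prod_{i=1}^j|\chi_p(\cdot+b_i)|\right\rangle\le2j(p-1)^{c-1-j}. \]
\end{lem}

\begin{proof}
The product equals $(p-1)^{-j}$ outside the classes $-b_i$. There are at most $j$ of these classes, and on each of them the product is at most $(p-1)^{c-j}$.
\end{proof}

\subsection{Proof of Theorem \ref{sparse}}

Put $t=|T|$. For $N,N'\in\mathcal{N}$, let
\[ \mathcal{C}(N,N')=\E_{m\in I}\Psi(m-N)\Psi(m-N'). \]
We shall prove that
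\begin{equation}\label{corr}
|\mathcal{C}(N,N')|\le\begin{cases}L^{O(r^2)}&\text{in all cases},\\ L^{O(r^2)}z^{-1}&\text{if }|N-N'|\ge H.\end{cases}
\end{equation}
The proportion of pairs with $|N-N'|<H$ is at most $2H/z$. So the theorem follows from \eqref{corr} on expanding the square.

For a pair $\be,\be'$, let $f(m)=\chi_{\be}(m-N)\chi_{\be'}(m-N')$. This function has period $q=\Pi\be\cdot\Pi\be'\le D^8$. Apply Lemma \ref{brun} to $\Sigma(m)=\sigma_{T'}(m-N)\sigma_{T'}(m-N')$ in each class modulo $q$. We get
\begin{equation}\label{split}
\E_{m\in I}\Sigma(m)f(m)=V\langle f\rangle+O\left(z^{-1}\langle|f|\rangle+D^9/X\right),
\end{equation}
where $0\le V\le1$.

Suppose that $n$ has $j$ prime factors, counted with multiplicity, and that all of them exceed $z$. The sum of $3^{\omega(\be)}$ over $\Pi\be=n$ is at most $(3t)^j\le n$. Hence $\sum_{\be}|c(\be)|\le D^8$, and the last error in \eqref{split} contributes $O(D^{25}/X)=O(z^{-1})$ to $\mathcal{C}(N,N')$.

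We now factor the two means in \eqref{split}. Index the $2t$ shifts $s-N$ and $s-N'$, with $s\in T$, by two copies of $T$. A pair $\be,\be'$ is determined by the sets $J_p$ of indices whose entry is divisible by $p$, for $z<p\le X$. Moreover $\omega(\be)+\omega(\be')=\sum_p|J_p|$. By the Chinese remainder theorem, $\langle f\rangle$ and $\langle|f|\rangle$ are products of local factors $\mu_p(J_p)$ and $\mu_p^+(J_p)$ respectively, and $|\mu_p|\le\mu_p^+$.

Since $p>H$, the shifts within one copy of $T$ are distinct modulo $p$. So a class contains at most two shifts, and it can contain two only if $p$ divides
\[ \Delta=\prod_{s,s'\in T}(N-N'-s+s'). \]
Put $\delta_p=1$ if $p\mid\Delta$, and $\delta_p=0$ otherwise. If $|J|=1$, then $\mu_p(J)=0$ and $\mu_p^+(J)\ll1/p$. For larger sets, Lemma \ref{local} gives
\[ \sum_{|J|\ge2}3^{|J|}\mu_p^+(J)\le(p-1)^{\delta_p}\sum_{j\ge2}\frac{2j}{j!}\left(\frac{6t}{p-1}\right)^j\ll t^2p^{\delta_p-2}. \]
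It follows that
\begin{equation}\label{abs}
\sum_{\be,\be'}|c(\be)c(\be')|\langle|f|\rangle\le\prod_{z<p\le X}\left(1+O(t^2/p)\right)\le L^{O(r^2)}.
\end{equation}
This proves the first case of \eqref{corr}.

If $|N-N'|\ge H$, then $0<|\Delta|\le(3X)^{t^2}$. Thus $\Delta$ has at most $t^2L$ prime factors greater than $z$. The term in which every $J_p$ is empty does not occur, because $\Pi\be>1$. Therefore
\[ \sum_{\be,\be'}|c(\be)c(\be')\langle f\rangle|\le\prod_{z<p\le X}\left(1+O(t^2p^{\delta_p-2})\right)-1\ll\frac{t^4L}{z}. \]
Together with \eqref{split} and \eqref{abs}, this proves the second case. \qed

\section{Main lemmas}\label{ML}

\subsection{The sieve weight}

In this section $d$, $d'$ and $e$ run over $\mathcal{D}$. Put $R=D^{1/u}$. By \eqref{par} and \eqref{sizes}, $R^{1/u}=D^{1/r}>z$. Define
\[ G(t)=\sum_{d\le t}\frac1{\varphi(d)},\qquad B=\sum_{R^{1/u}<d\le R}\frac1{\varphi(d)\ln d}. \]

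\begin{lem}\label{GB}
We have $G(t)\asymp(\ln t)/M$ for $t\ge z$, and $B\asymp(\ln u)/M$.
\end{lem}

\begin{proof}
The bound $G(t)\le\prod_{z<p\le t}(1-1/p)^{-1}$ and Mertens' theorem give the upper estimate for $G$. The lower estimate follows from
\[ \ln t\le\sum_{\substack{n\le t\\ n\text{ squarefree}}}\frac1{\varphi(n)}\le G(t)\prod_{p\le z}\left(1-\frac1p\right)^{-1}. \]
Partial summation now gives
\[ B=\int_{R^{1/u}}^R\frac{G(t)}{t(\ln t)^2}\,dt+O(1/M). \]
This is $\asymp(\ln u)/M$ once $u_0$ is large.
\end{proof}

By Lemma \ref{GB}, we can fix an absolute constant $c_0>0$ such that
\begin{equation}\label{k}
k:=\frac{c_0L\ln u}{M}\le\frac{B\ln D}{4}.
\end{equation}
Set $a(1)=1$ and $a(d)=-1/(B\ln d)$ for $R^{1/u}<d\le R$. Set $a(d)=0$ for all other $d$. Then
\begin{equation}\label{a}
\sum_d\frac{a(d)}{\varphi(d)}=0,\qquad\sum_d\frac{a(d)^2\ln d}{\varphi(d)}=\frac1B,\qquad\alpha:=\sum_{d>1}\frac{a(d)^2}{\varphi(d)}\le\frac{r}{B\ln D}\le\frac{r}{4k}.
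\end{equation}
For $d>1$ we have $|a(d)|\le r/(B\ln D)\ll rM/L$. Hence $|a(d)|\le1$ for every $d$. Define
\[ \beta(n)=\sum_{d\le D/n}\frac{a(d)}{\varphi(d)}. \]
Then $0\le\beta\le1$, and $\beta(n)=0$ unless $D/R<n\le D$.

For a finite set $S$ of integers and $\bd\in\mathcal{D}^S$, write $a(\bd)=\prod_sa(d_s)$ and $\varphi(\bd)=\prod_s\varphi(d_s)$. Put
\[ U_S=\sum_{\Pi\bd\le D}a(\bd)\chi_{\bd},\qquad U_S^*=\sum_{\bd}\beta(\Pi\bd)a(\bd)\chi_{\bd},\qquad\rho=\frac1{G(D)}\sum_{d\le D}\chi_d, \]
and
\[ Q_S(x)=U_S(x)^2-\sum_{s\in S}U^*_{S\setminus\{s\}}(x)^2\rho(x+s)^2. \]
In every nonzero term of $U_S$ or $U_S^*$, at most $r$ entries of $\bd$ exceed $1$. Indeed, each such entry exceeds $D^{1/r}$.

\begin{lem}\label{sign}
If $Q_S(x)>0$, then $x+s$ has a prime factor in $(z,D]$ for every $s\in S$.
\end{lem}

\begin{proof}
Suppose that $x+s$ has no such factor. Then $\chi_d(x+s)=1/\varphi(d)$ for all $d\le D$, so $\rho(x+s)=1$. Summing over $d_s$ first, we also get $U_S(x)=U^*_{S\setminus\{s\}}(x)$. Hence $Q_S(x)\le0$.
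\end{proof}

For an integer $y\ge0$, define
\begin{equation}\label{Qdef}
\mathcal{Q}(y)=\sum_{\substack{\bd\in\mathcal{D}^y\\ \Pi\bd\le D}}\frac{a(\bd)^2}{\varphi(\bd)}-\frac{y}{G(D)}\sum_{\bd\in\mathcal{D}^{y-1}}\beta(\Pi\bd)^2\frac{a(\bd)^2}{\varphi(\bd)},
\end{equation}
with $\mathcal{Q}(0)=1$.

\begin{lem}\label{expand}
For each set $T$ of integers with $1\le|T|\le2r+1$, there is a function
\[ \Phi_T=\sum_{\substack{\be\in\mathcal{D}^T\\1<\Pi\be\le D^4}}c_T(\be)\chi_{\be},\qquad|c_T(\be)|\le L^{|T|}3^{\omega(\be)}, \]
with real coefficients depending only on $T$, such that for every finite $S$,
\[ Q_S=\mathcal{Q}(|S|)+\sum_{\substack{T\subseteq S\\1\le|T|\le2r+1}}\Phi_T. \]
\end{lem}

\begin{proof}
We have $\chi_p^2=\frac1{p-1}-\frac{p-2}{p-1}\chi_p$. Therefore
\begin{equation}\label{lin}
\chi_d\chi_{d'}=\sum_e\gamma(d,d';e)\chi_e.
\end{equation}
Here each factorization $\gcd(d,d')=fg$ gives one term, with $e=gdd'/\gcd(d,d')^2$ and $|\gamma|\le1/\varphi(f)$. The constant term $\gamma(d,d';1)$ is $1/\varphi(d)$ if $d=d'$, and $0$ otherwise.

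Given $e$, the pair $(d,d')$ is determined by $f$ and by assigning each prime factor of $e$ to $d$, to $d'$, or to both. Hence
\begin{equation}\label{gamma}
\sum_{d,d'\le D}|\gamma(d,d';e)|\le3^{\omega(e)}G(D).
\end{equation}

Expand $U_S^2$ as a sum over $\bd,\bd'$, and assign each term to the set $T=\{s:d_sd_s'>1\}$. Do the same for $(U^*_{S\setminus\{s\}})^2\rho(\cdot+s)^2$, but add $s$ to $T$. Only sets with $|T|\le2r+1$ occur. Since $a(1)=1$ and $\chi_1=1$, the sum of the terms assigned to $T$ does not depend on the set $S\supseteq T$.

Apply \eqref{lin} at each position of $T$. The sum assigned to $T$ becomes $\sum_{\be}c_T(\be)\chi_{\be}$, with $\Pi\be\le D^4$. By \eqref{gamma} and Lemma \ref{GB},
\[ |c_T(\be)|\le(|T|+1)G(D)^{|T|}3^{\omega(\be)}\le L^{|T|}3^{\omega(\be)}. \]
Let $\Phi_T$ be the part with $\Pi\be>1$. The remaining terms arise by replacing each product $\chi_d\chi_{d'}$ with $\gamma(d,d';1)$. This turns $\rho^2$ into $1/G(D)$, and it turns $Q_S$ into \eqref{Qdef}.
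\end{proof}

\subsection{The constant term}

\begin{lem}\label{const}
Let $y\ge0$ be an integer. Then $\mathcal{Q}(y)\ge1/2$ if $y\le k$, and $\mathcal{Q}(y)\ge-M^{3r}$ if $y\le Mk$.
\end{lem}

\begin{proof}
Let $d_1,\dots,d_y$ be independent random elements of $\mathcal{D}$ with
\[ \Pr(d_i=d)=\frac{a(d)^2}{(1+\alpha)\varphi(d)}. \]
Put $\eta=\Pr(d_1\cdots d_y>D/R)$. The first sum in \eqref{Qdef} is at least $(1+\alpha)^y(1-\eta)$. By the support of $\beta$, the second sum is at most $(1+\alpha)^y\eta$.

We have $d_i\le R$, and $e^t\le1+2t$ for $0\le t\le1$. By \eqref{a} and \eqref{k}, the expectation of $d_i^{1/\ln R}$ is therefore at most
\[ 1+\frac{2}{B\ln R}\le1+\frac{u}{2k}. \]
Also $(D/R)^{1/\ln R}=e^{u-1}$. For $y\le k$, Markov's inequality gives $\eta\le e^{1-u/2}$. Since $k/G(D)\ll\ln u$, we obtain
\[ \mathcal{Q}(y)\ge(1+\alpha)^y\left(1-O(e^{-u/2}\ln u)\right)\ge\frac12, \]
provided that $u_0$ is large.

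If $y\le Mk$, then $y\alpha\le Mr$ by \eqref{a}. At most $r$ entries of $\bd$ exceed $1$, so the second sum in \eqref{Qdef} is at most
\[ \sum_{j\le r}\frac{(Mr)^j}{j!}\le(eM)^r. \]
As $y/G(D)\ll M\ln u$, the second claim follows.
\end{proof}

\subsection{A polynomial cutoff}

The degree in the next lemma is about $r\sqrt M$, rather than $M$. This is what allows the relation $K\ell=o(M)$ in \eqref{sizes}.

\begin{lem}\label{cutoff}
There is a polynomial $\Theta(y)=\sum_{i\le2K}\theta_iy^i$, non-negative on $\mathbb{R}$ and with $\sum_i|\theta_i|\le25^K$, such that for all integers $0\le y\le Mk$,
\[ \Theta(y)\mathcal{Q}(y)\ge\tfrac18M^{4r}\mathbf{1}_{y\le k/2}-M^{3r}. \]
\end{lem}

\begin{proof}
Let $P_K$ be the Chebyshev polynomial of degree $K$, and put
\[ \Theta(y)=P_K(\xi)^2,\qquad\xi=\frac{M+1-2y/k}{M-1}. \]
The absolute values of the coefficients of $\xi$ sum to at most $2$. By the recurrence $P_{j+1}=2\xi P_j-P_{j-1}$, those of $P_j(\xi)$ sum to at most $5^j$. This gives the bound for the $\theta_i$.

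For $k\le y\le Mk$ we have $|\xi|\le1$, so $\Theta(y)\le1$. For $0\le y\le k/2$ we have $\xi\ge1+1/M$, and hence
\[ P_K(\xi)\ge\tfrac12\left(\xi+\sqrt{\xi^2-1}\right)^K\ge\tfrac12\left(1+\sqrt{2/M}\right)^K\ge\tfrac12e^{K/\sqrt M}\ge\tfrac12M^{2r}. \]
Now apply Lemma \ref{const} in the three ranges $y\le k/2$, $k/2<y\le k$ and $k<y\le Mk$.
\end{proof}

\section{Long gaps}\label{LG}

The following proposition makes no reference to primes in the variable $m$. The sets $S(m)$ may depend on $m$ in any way.

\begin{prop}\label{cover}
Let $\mathcal{N}$ be a set of at least $z$ integers in $[-X,X]$, and let $\mathcal{M}\subseteq I$. For each $m\in\mathcal{M}$, let $S(m)\subseteq[H]$ satisfy $|S(m)|\le Mk$. Put
\[ S(m,N)=\{s\in S(m):\sigma(m+s-N)=1\},\qquad y(m,N)=|S(m,N)|. \]
Suppose that for each $N\in\mathcal{N}$, at least $|I|/M$ elements $m\in\mathcal{M}$ satisfy $y(m,N)\le k/2$.

Then there are $m\in\mathcal{M}$ and $N\in\mathcal{N}$ such that $m+s-N$ has a prime factor $\le D$ for every $s\in S(m)$.
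\end{prop}

\begin{proof}
Consider
\[ \mathcal{S}=\frac1{|I|}\sum_{m\in\mathcal{M}}\E_{N\in\mathcal{N}}\,\Theta(y(m,N))\,Q_{S(m,N)}(m-N). \]
It suffices to show that $\mathcal{S}>0$. In that case $Q_{S(m,N)}(m-N)>0$ for some $m$ and $N$. Lemma \ref{sign} then deals with the elements of $S(m,N)$. For the other $s\in S(m)$, the integer $m+s-N$ has a prime factor $\le z$.

By Lemma \ref{expand},
\[ Q_{S(m,N)}(m-N)=\mathcal{Q}(y(m,N))+\sum_{\substack{T\subseteq S(m)\\1\le|T|\le2r+1}}(\sigma_T\Phi_T)(m-N). \]
Write $\mathcal{S}=\mathcal{S}_0+\mathcal{S}_1$ accordingly. Since $y(m,N)\le Mk$, Lemma \ref{cutoff} and the hypothesis give
\[ \mathcal{S}_0\ge\tfrac18M^{4r-1}-M^{3r}\ge1. \]

In $\mathcal{S}_1$, expand $\Theta$ using
\[ y(m,N)^i=\sum_{s_1,\dots,s_i\in S(m)}\sigma_{\{s_1,\dots,s_i\}}(m-N). \]
The sets $S(m)$ now appear only in the ranges of $T$ and $s_1,\dots,s_i$, and these ranges do not depend on $N$. So we may average over $N$ first, take absolute values, and extend the ranges from $S(m)$ to $[H]$. With $T'=T\cup\{s_1,\dots,s_i\}$, this gives
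\[ |\mathcal{S}_1|\le\sum_{i\le2K}|\theta_i|\sum_{s_1,\dots,s_i\in[H]}\ \sum_{\substack{T\subseteq[H]\\1\le|T|\le2r+1}}\E_{m\in I}\left|\E_{N\in\mathcal{N}}(\sigma_{T'}\Phi_T)(m-N)\right|. \]
We have $|T'|\le3K$, so Theorem \ref{sparse} applies to $L^{-|T|}\sigma_{T'}\Phi_T$. By the Cauchy--Schwarz inequality and \eqref{sizes},
\[ |\mathcal{S}_1|\le25^KH^{2K}(H+1)^{2r+1}L^{O(r^2)}z^{-1/2}=L^{O(K)}z^{-1/2}=o(1). \]
Hence $\mathcal{S}>0$.
\end{proof}

\subsection{Proof of Theorems \ref{goldbach} and \ref{tuples}}

We use the standard upper bound sieve \cite[Theorem 2.2]{HR} in the following form. Suppose that $v_p\le\min(\kappa+1,p-1)$ classes are removed modulo each $p\le\sqrt X$. Then the number of positive integers up to $X$ that remain is
\begin{equation}\label{sieve}
\ll_\kappa X\prod_{p\le\sqrt X}\left(1-\frac{v_p}{p}\right).
\end{equation}

Fix an admissible set $\mathcal{H}$ of size $\kappa$. Put $\mathcal{H}_N=\mathcal{H}\cup\{-N\}$ and
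\[ \mathcal{A}=\{a\in(X/8,X/4]:a+h'\text{ is prime for all }h'\in\mathcal{H}\}. \]
Both theorems follow from the next statement.

\begin{prop}\label{general}
There is $C=C(\mathcal{H})$ such that the following holds for large $X$ and all $\lambda\ge1$. Consider the integers $N\in[-X,0]\cup[X/2,X]$ for which $-N\notin\mathcal{H}$ and $\mathcal{H}_N$ is admissible.

For all but at most $\exp(e^{C\lambda}\ell^3)$ of them, $[X/8,X/4]$ contains an open interval of length $\lambda L^{\kappa+1}/\Sg(\mathcal{H}_N)$ with no $a\in\mathcal{A}$ for which $|a-N|$ is prime.
\end{prop}

\begin{proof}
Let $C_1\ge\ln u_0$ be a large constant depending on $\mathcal{H}$. Put $u=\lceil e^{C_1\lambda}\rceil$ and $C=200C_1$. If $u>L^{1/100}$, then $e^{C\lambda}\ge L$ and the claim is trivial. So we may assume that $u\le L^{1/100}$, and therefore that $\lambda\le\ell$.

Since $z^2\le\exp(e^{C\lambda}\ell^3)$, it suffices to rule out the existence of $z^2$ exceptional $N$. Suppose that there are this many. Put
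\[ H(N)=\lfloor\lambda L^{\kappa+1}/\Sg(\mathcal{H}_N)\rfloor. \]
For exceptional $N$ we have $1\le H(N)\le L^{\kappa+2}$. Hence there is a set $\mathcal{N}$ of at least $z$ exceptional integers with a common value $H(N)=H$. Take $A=\kappa+2$ and
\[ S(m)=\{s\in[H]:m+s\in\mathcal{A}\}\qquad(m\in I). \]

By \eqref{sieve}, $|\mathcal{A}|\ll X/L^\kappa$. Next, remove the classes $-\mathcal{H}_N$ for $p\le z$ and the classes $-\mathcal{H}$ for $z<p\le\sqrt X$. This gives
\[ \sum_{a\in\mathcal{A}}\sigma(a-N)\ll X\prod_{p\le z}\left(1-\frac{\nu_p(\mathcal{H}_N)}{p}\right)\prod_{z<p\le\sqrt X}\left(1-\frac\kappa p\right)\ll\frac{X\,\Sg(\mathcal{H}_N)}{ML^\kappa}. \]
Here we used Mertens' theorem, and the fact that the factors of $\Sg(\mathcal{H}_N)$ with $p>z$ have product $\gg1$.

Each $a$ lies in at most $H$ of the windows $(m,m+H]$. Recalling \eqref{k}, we obtain, for every $N\in\mathcal{N}$,
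\begin{equation}\label{means}
\E_{m\in I}|S(m)|\ll\lambda L\ll\frac{Mk}{C_1},\qquad\E_{m\in I}\,y(m,N)\ll\frac{\lambda L}{M}\ll\frac{k}{C_1}.
\end{equation}
The implied constants do not depend on $C_1$.

Let $\mathcal{M}=\{m\in I:|S(m)|\le Mk\}$, and take $C_1$ large. By Markov's inequality, for each $N\in\mathcal{N}$ at least half of all $m\in I$ lie in $\mathcal{M}$ and satisfy $y(m,N)\le k/2$.

Proposition \ref{cover} now provides $m\in I$ and $N\in\mathcal{N}$ such that $a-N$ has a prime factor $\le D$ for every $a\in\mathcal{A}\cap(m,m+H]$. All these $a$ satisfy $|a-N|>X/8>D$, so $|a-N|$ is composite. The open interval $(m,m+H+1)$ then shows that $N$ is not exceptional, a contradiction.
\end{proof}

Theorem \ref{tuples} is the case $N=-h$.

For Theorem \ref{goldbach}, take $\mathcal{H}=\{0\}$. If $N\in[X/2,X]$, then $[X/8,X/4]\subseteq[N/8,N/2]$ and $L\ge\ln N$. So $\Gamma(N)\ge\lambda$ for every non-exceptional even $N$ in this range. Apply this with $X/2^j$ in place of $X$, and sum over the $O(L)$ values of $j$ for which $X/2^j$ is large. After increasing $C$, we obtain the first assertion. The second follows on taking $\lambda=\varepsilon\ell/(2C)$. \qed

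\subsection{Proof of Theorem \ref{runs}}

We repeat the proof of Proposition \ref{general} with $\mathcal{H}=\{0\}$, $N=-h$ and $3\lambda$ in place of $\lambda$. The only change is that we also require the window to contain many primes.

We have $H=\lfloor3\lambda L^2/\Sg(h)\rfloor$ and $\Sg(h)\ll\ell$. Hence $H\ge L$ and $H/(2L)\ge\lambda L/\Sg(h)$. The prime number theorem gives
\[ \E_{m\in I}|S(m)|=(1+o(1))H/L. \]
By \eqref{sieve} and the elementary bound $\sum_{j\le H}\Sg(j)\ll H$,
\[ \E_{m\in I}|S(m)|^2\ll\frac HL+\frac{H}{L^2}\sum_{j\le H}\Sg(j)\ll\left(\frac HL\right)^2. \]
By the Cauchy--Schwarz inequality, there is an absolute $\delta>0$ such that $|S(m)|\ge H/(2L)$ for at least $\delta|I|$ values of $m$.

Now take
\[ \mathcal{M}=\{m\in I:H/(2L)\le|S(m)|\le Mk\}, \]
and let $C_1$ be large in terms of $\delta$. By \eqref{means}, for each $N\in\mathcal{N}$ at least $\delta|I|/2$ elements of $\mathcal{M}$ satisfy $y(m,N)\le k/2$. Proposition \ref{cover} therefore gives $m\in\mathcal{M}$ and $-h\in\mathcal{N}$ such that $p+h$ is composite for every prime $p\in(m,m+H]$. These primes are consecutive, and there are at least $\lambda L/\Sg(h)$ of them. This contradicts the choice of $\mathcal{N}$ as a set of exceptions. \qed

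\medskip

Our exceptional sets are very small, but the method cannot remove them.

\begin{que}
Does $\Gamma(N)\to\infty$ as $N\to\infty$ through all even integers? Is the largest gap between twin primes up to $X$ larger than any fixed multiple of $(\ln X)^2$ once $X$ is large?
\end{que}

\end{document}
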